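\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\epsi}{\varepsilon}
\newcommand{\intpart}[1]{\left\lfloor#1\right\rfloor}

\title[Pohst's inequality in every signature]{An asymptotic formula for the best constant in Pohst's inequality in every signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M(r,s)$ be the supremum of
\[
\prod_{1\leq i<j\leq n}\Big|1-\frac{y_i}{y_j}\Big|,\qquad 0<|y_1|\leq\cdots\leq|y_n|,
\]
when the $y_i$ are $r$ real numbers and $s$ pairs of conjugate non-real numbers. Pohst's inequality says that $M(r,0)=2^{\intpart{r/2}}$. For $s\geq1$ and $L=\log(2s)$ we prove, with absolute implied constants, that
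\[
M(r,s)=\begin{cases}
n^{n/2}\exp\big(-\frac{\pi}{3\sqrt2}r^{3/2}+O(r)\big)&\text{if } r\leq 2L^2/\pi^2,\\[3pt]
2^{r/2}(2s)^s\exp\big(\frac{1}{3\pi^2}L^3+O(L^2)\big)&\text{if } r\geq 2L^2/\pi^2.
\end{cases}
\]
We also show that the recursion $M(r+2,s)=2M(r,s)$ predicted by Battistoni sets in at $r=(2/\pi^2+o(1))L^2$. A bound for the discriminant of a primitive number field in terms of its regulator and signature follows.
\end{abstract}

\maketitle

\section{Introduction}
Let $n=r+2s$. Take $r$ nonzero real numbers and $s$ pairs of conjugate non-real numbers, and list them as $y_1,\ldots,y_n$ with $|y_1|\leq\cdots\leq|y_n|$. We call $(r,s)$ the signature of the list, and we set
\[
P(y_1,\ldots,y_n)\defeq\prod_{1\leq i<j\leq n}\Big|1-\frac{y_i}{y_j}\Big|,
\qquad
M(r,s)\defeq\sup P(y_1,\ldots,y_n),
\]
the supremum running over all lists of signature $(r,s)$.

This paper determines the size of $M(r,s)$ uniformly in both variables. The question comes from Remak's method for comparing the discriminant $d_K$ and the regulator $R_K$ of a number field. Suppose that $K$ is primitive, with signature $(r,s)$ and unit rank $u=r+s-1\geq1$. Estimating the discriminant of a shortest unit gives
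\begin{equation}\label{eq:remak}
\log|d_K|\leq\sqrt{\gamma_u\cdot\frac{n^3-n-4s^3-2s}{3}}\cdot\big(\sqrt{u+1}\,R_K\big)^{1/u}+2\log M(r,s),
\end{equation}
where $\gamma_u$ is Hermite's constant (see \cite{ADF} and \cite[Propositions 1 and 2]{BM2}).

Remak \cite{Remak} proved that $M(r,s)\leq n^{n/2}$, and Bertin \cite{Bertin} derived this from Hadamard's inequality. Roots of unity give equality for $r\leq2$. At the other extreme, $M(r,0)=2^{\intpart{r/2}}$. This is due to Pohst \cite{Pohst} for $r\leq11$, and to Battistoni and Molteni \cite{BM1} and independently Raposo \cite{Raposo1} in general. Raposo \cite{Raposo2} then took the signs of the $y_i$ into account, and Kominers \cite{Kominers} proved that refinement by a convexity argument. For $s=1$, Friedman and Ramirez-Raposo \cite{FR} improved Remak's bound in degree $7$. Battistoni and Molteni \cite{BM2} computed $M(3,1)$, gave bounds up to degree $9$, and noted the general estimate $2^{\intpart{(5n-8)/2}}$. On numerical grounds, Battistoni \cite{Battistoni} conjectured that for fixed $s$ the maxima eventually obey the recursion of the real case, $M(r+2,s)=2M(r,s)$.

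Our main result describes the passage from Remak's bound to Pohst's.

\begin{theorem}\label{th:main}
Let $r\geq0$, $s\geq1$, $n=r+2s$ and $L=\log(2s)$. Then
\begin{align}
\log M(r,s)&=\frac n2\log n-\frac{\pi}{3\sqrt2}\,r^{3/2}+O(r)&&\text{if } r\leq\frac{2L^2}{\pi^2},\label{eq:small}\\
\log M(r,s)&=\frac r2\log2+s\log(2s)+\frac{L^3}{3\pi^2}+O(L^2)&&\text{if } r\geq\frac{2L^2}{\pi^2}.\label{eq:large}
\end{align}
The implied constants are absolute.
\end{theorem}

Thus Remak's bound is sharp up to a bounded factor exactly when $r$ is bounded. For $r\geq2$ there is an obvious candidate for the supremum: the $(2s+2)$-th roots of unity, together with pairs $\pm y$ of very different sizes. It gives $2^{\intpart{r/2}-1}(2s+2)^{s+1}$. In the range of \eqref{eq:large} this falls short by a factor larger than any power of $s$.

The transition in Theorem~\ref{th:main} is also, asymptotically, the place where Battistoni's recursion begins. Let $\rho(s)$ be the least integer $\rho\geq0$ such that $M(r+2,s)=2M(r,s)$ for every $r\geq\rho$.

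\begin{theorem}\label{th:rec}
The number $\rho(s)$ exists for every $s\geq1$, and as $s\to\infty$
\[
\rho(s)=\frac{2}{\pi^2}\log^2s+O\Big(\frac{\log^2s}{\log\log s}\Big).
\]
\end{theorem}

Inserting Theorem~\ref{th:main} in \eqref{eq:remak} gives the following bound.

\begin{corollary}
Let $K$ be a primitive field of degree $n$ and signature $(r,s)$, with $s\geq1$ and $u=r+s-1\geq1$. Then
\begin{align*}
\log|d_K|\leq{}&\sqrt{\gamma_u\cdot\frac{n^3-n-4s^3-2s}{3}}\cdot\big(\sqrt{u+1}\,R_K\big)^{1/u}\\
&+r\log2+2s\log(2s)+\frac{2}{3\pi^2}\log^3(2s)+O(\log^2(2s)).
\end{align*}
If $r\leq\frac{2}{\pi^2}\log^2(2s)$, the second line may be replaced by $n\log n-\frac{\sqrt2\pi}{3}r^{3/2}+O(r)$.
\end{corollary}

We do not obtain the exact value of $M(r,s)$, and we have not computed the implied constants. In particular, our results do not replace the numerical bounds of \cite{BM2} in small degree.

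Sections~\ref{sec:basic} and~\ref{sec:real} contain the tools. The two halves of Theorem~\ref{th:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Theorem~\ref{th:rec} in Section~\ref{sec:rec}. Throughout, $C,C_0,C_1,\ldots$ and all implied constants are absolute, and
\[
N\defeq2s,\qquad L\defeq\log N,\qquad k_*\defeq\frac{2L^2}{\pi^2},\qquad G(k)\defeq\frac k2L-\frac{\pi}{3\sqrt2}k^{3/2}.
\]
The function $G$ increases on $[0,k_*]$ and decreases afterwards, and
\begin{equation}\label{eq:G}
G(k)=\frac{L^3-(L-U)^2(L+2U)}{3\pi^2}\qquad\text{for } U=\pi\sqrt{k/2}.
\end{equation}
Since $k_*\leq N$, formula \eqref{eq:small} is equivalent to $\log M(r,s)=\frac N2L+G(r)+O(r)$.

\section{Basic inequalities}\label{sec:basic}
For a finite set $J$ of positive integers put
\[
\Pi(J)\defeq\prod_{i,j\in J,\ i<j}\frac{j-i}{j+i}.
\]
We use two classical facts \cite{GK}. First, if $(u_a)$ and $(j_b)$ are strictly increasing real sequences, then all minors of $(e^{u_aj_b})$ are positive. Second, if all minors of a square matrix are positive and its indices are split into consecutive blocks, then its determinant is at most the product of the determinants of the diagonal blocks.

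\begin{lemma}\label{lem:minor}
Let $u_1<\cdots<u_k$ be real, let $J=\{j_1<\cdots<j_k\}$ be a set of positive integers, and let $\Delta=\det(e^{u_aj_b})$. Then
\begin{gather}
0<\Delta\leq\Pi(J)\qquad\text{if } u_k\leq0,\label{eq:minor1}\\
\Delta^2\leq\prod_{a=1}^ke^{2u_aj_a}\prod_{a=1}^{k-1}(j_{a+1}-j_a)\min(1,u_{a+1}-u_a).\label{eq:minor2}
\end{gather}
\end{lemma}

\begin{proof}
Let $u_k\leq0$ and $u_0=-\infty$. Subtract from each row the preceding one, write the differences as integrals, and use positivity:
\[
\Delta=\int_{u_{a-1}<v_a<u_a}\det(j_be^{v_aj_b})\,dv\leq I(J)\defeq\int_{v_1<\cdots<v_k<0}\det(j_be^{v_aj_b})\,dv.
\]
It is known that $I(J)=\Pi(J)$ \cite{deBruijn}; here is a short verification. Expansion along the last row gives $I(J)\sum_bj_b=\sum_b(-1)^{k-b}j_bI(J\setminus\{j_b\})$. By induction it suffices to check that
\[
\sum_bj_b\prod_{a\neq b}\frac{j_b+j_a}{j_b-j_a}=\sum_bj_b,
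\]
and this is the residue theorem for $\prod_a(z+j_a)/(z-j_a)$.

For \eqref{eq:minor2}, bound $\Delta$ once with the blocks $\{1,2\},\{3,4\},\ldots$ and once with $\{1\},\{2,3\},\ldots$, and multiply. The block $\{a,a+1\}$ has determinant
\[
e^{u_aj_a+u_{a+1}j_{a+1}}\big(1-e^{-(u_{a+1}-u_a)(j_{a+1}-j_a)}\big),
\]
and $1-e^{-xy}\leq y\min(1,x)$ for $x>0$, $y\geq1$.
\end{proof}

The constant $\pi$ enters through a theorem of Ganelius (\cite{Ganelius}; see also \cite[Lemma 1]{JH} and \cite{TOS}): for every $l\geq1$ there are $\alpha_1,\ldots,\alpha_l>0$ such that
\begin{equation}\label{eq:ganelius}
\max_{0\leq x\leq1}\sqrt x\,\prod_{m=1}^l\Big|\frac{x-\alpha_m}{x+\alpha_m}\Big|\ll e^{-\pi\sqrt{l/2}}.
\end{equation}
We use it to bound the eigenvalues of a Cauchy matrix. This use of rational functions is standard, see for instance \cite{BT}.

\begin{lemma}\label{lem:cauchy}
For $1\leq k\leq n$ we have
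\[
\sum_{J\subset\{1,\ldots,n\},\ |J|=k}\Pi(J)^2\leq(Cn)^k\exp\Big(-\frac{2\sqrt2\pi}{3}k^{3/2}\Big).
\]
\end{lemma}

\begin{proof}
By Cauchy's determinant formula, the numbers $\Pi(J)^2$ are the principal minors of the positive definite matrix $(2\sqrt{ij}/(i+j))_{i,j\leq n}$. So our sum is the $k$-th elementary symmetric function of its eigenvalues $\lambda_1\geq\cdots\geq\lambda_n$. With $B(x)=\prod_{m\leq l}(x-n\alpha_m)/(x+n\alpha_m)$, write
\[
\frac{2\sqrt{ij}}{i+j}=2\sqrt{ij}\,\frac{1-B(i)B(j)}{i+j}+2\,\frac{\sqrt iB(i)\cdot\sqrt jB(j)}{i+j}.
\]
The first matrix on the right has rank at most $l$, because the numerator of $1-B(x)B(y)$ is divisible by $x+y$ and the quotient has degree less than $l$ in $x$. By Hilbert's inequality and \eqref{eq:ganelius}, the second has norm at most $2\pi\max_i iB(i)^2\ll ne^{-\pi\sqrt{2l}}$. This bounds $\lambda_{l+1}$, while $\lambda_1\leq n$ by the trace. Hence $\lambda_l\ll n\mu_l$ for all $l$, where $\mu_l=e^{-\pi\sqrt{2l}}$.

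The $k$-th elementary symmetric function of $\mu_1,\mu_2,\ldots$ is at most
\[
\mu_k^k\prod_{l\geq1}\Big(1+\frac{\mu_l}{\mu_k}\Big)\leq2^k\mu_1\cdots\mu_k\exp\Big(\sum_{l>k}\frac{\mu_l}{\mu_k}\Big).
\]
The last sum is $O(\sqrt k)$, and $\sum_{l\leq k}\sqrt l\geq\frac23k^{3/2}$.
\end{proof}

\section{Configurations and their real points}\label{sec:real}
The product $P$ vanishes when two entries coincide, and it does not depend on the order of entries of equal modulus. We therefore regard it as a function of a \emph{configuration}, that is, a finite set $Y$ of nonzero complex numbers. The \emph{level} of $y$ is $\ell(y)\defeq\log|y|$. By the \emph{distance} between two points we always mean $t(y,y')\defeq|\ell(y)-\ell(y')|$.

For distinct points with $|y|\leq|y'|$ put $\kappa(y,y')=\kappa(y',y)\defeq\log|1-y/y'|$, so that $\kappa(y,y')\leq e^{-t(y,y')}$. In the spirit of the charged particles of \cite{Raposo2}, we write
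\[
E(Y)\defeq\log P(Y),\qquad E(Y,Y')\defeq\sum_{y\in Y}\sum_{y'\in Y'}\kappa(y,y')
\]
for disjoint $Y,Y'$. Then $E(Y\cup Y')=E(Y)+E(Y')+E(Y,Y')$. Adjoining $\{y,-y\}$ or $\{y\}$ with $y\to+\infty$ proves the first of the relations
\begin{equation}\label{eq:super}
M(r+r',s)\geq2^{\intpart{r'/2}}M(r,s),\qquad M(0,s)=N^{N/2}.
\end{equation}
The second follows from Remak's bound and the roots of $z^N+1$.

The \emph{defect} of a real configuration $S$ is $D(S)\defeq\frac{|S|}{2}\log2-E(S)$. A point of $S$ is \emph{isolated} if no other point of $S$ is at distance at most $1$ from it. Our first lemma is a stable form of Pohst's inequality. Like the proof in \cite{Kominers}, it rests on the convexity of $h(t)\defeq\log(1+e^{-t})$.

\begin{lemma}\label{lem:defect}
Every real configuration $S$ has $D(S)\geq0$. Moreover, only $O(D(S))$ of its points are isolated or lie within distance $10$ of another point of $S$ with the same sign.
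\end{lemma}

\begin{proof}
Let $\sigma_x$ be the sign of $x$. For distinct real points at distance $t$,
\begin{equation}\label{eq:split}
\kappa(x,x')=-\sigma_x\sigma_{x'}h(t)+\mathbf 1_{\sigma_x=\sigma_{x'}}\log(1-e^{-2t}).
\end{equation}
We have $h''>0$ and $h(t)=\int_t^\infty(u-t)h''(u)\,du$. Hence, for any real numbers $c_x$,
\begin{equation}\label{eq:posdef}
\sum_{x,x'\in S}c_xc_{x'}h(t(x,x'))=\int_0^\infty h''(u)\int_\R\Big(\sum_{\ell(x)\in[v,v+u]}c_x\Big)^2dv\,du\geq0.
\end{equation}
Since $h(0)=\log2$, formula \eqref{eq:split} gives
\[
2D(S)\geq\sum_{x,x'}\sigma_x\sigma_{x'}h(t(x,x'))+\sum_{x\neq x',\ \sigma_x=\sigma_{x'}}e^{-2t(x,x')}.
\]
By \eqref{eq:posdef}, the first sum is at least $\int_0^1uh''(u)\,du$ times the number of isolated points. Each point of the other kind contributes at least $e^{-20}$ to the second sum.
\end{proof}

The next lemma extracts a sparse subset which interacts negatively with every remaining real point. It will allow us to lose a constant factor for each of the remaining points and still keep the exact rate $2^{r/2}$.

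\begin{lemma}\label{lem:sparse}
For every $A>0$ there is a constant $C_A$, depending only on $A$, such that every real configuration $X$ has a subset $S$ with
\begin{align}
E(S,\{x\})&\leq-A&&\text{for all } x\in X\setminus S,\label{eq:sp1}\\
E(S,\{y\})&\leq C_Ae^{-t(y,S)}&&\text{for all nonzero complex } y\notin S.\label{eq:sp2}
\end{align}
\end{lemma}

\begin{proof}
Choose $S\subset X$ maximizing $E(S)+A|S|$. Adding a point cannot increase this quantity, which gives \eqref{eq:sp1}. Neither can removing one, so
\begin{equation}\label{eq:remove}
\sum_{x'\in S\setminus\{x\}}\kappa(x,x')\geq-A\qquad(x\in S).
\end{equation}
For \eqref{eq:sp2} it suffices to show that every interval $[v,v+1)$ contains the levels of $O(A+1)$ points of $S$.

Let $0<\eta\leq1/4$ and $\chi_x=e^{-\eta|\ell(x)-v|}$. Let $b_j$ be the sum of $\chi_x$ over the $x\in S$ with $\ell(x)-v\in[j,j+1)$, and put $\Sigma=\sum_jb_j^2$ and $\Sigma_0=\sum_x\chi_x^2$. Multiply \eqref{eq:remove} by $\chi_x^2$, sum over $x$ and symmetrize. Since
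\[
0\leq\tfrac12(\chi_x^2+\chi_{x'}^2)-\chi_x\chi_{x'}\leq\chi_x\chi_{x'}(\cosh\eta t-1),\qquad t=t(x,x'),
\]
we obtain
\[
-A\Sigma_0\leq\sum_{x\neq x'}\chi_x\chi_{x'}\kappa(x,x')+\sum_{x\neq x'}\chi_x\chi_{x'}(\cosh\eta t-1)e^{-t}.
\]
In the first sum use \eqref{eq:split} and \eqref{eq:posdef}, and keep the negative terms $\log(1-e^{-2t})$ only for pairs belonging to the same $b_j$. This bounds it by
\[
\Sigma_0\log2-e^{-2}\big(\tfrac12\Sigma-\Sigma_0\big)\leq\Sigma_0-\Sigma/(2e^2).
\]
The second sum is $\ll\eta^2\sum_{j,j'}b_jb_{j'}e^{-|j-j'|/2}\ll\eta^2\Sigma$. Fix an absolute $\eta$ for which it is at most $\Sigma/(4e^2)$. Then $\Sigma\ll(A+1)\Sigma_0$, while $\Sigma_0\ll\sum_jb_je^{-\eta|j|}\ll\sqrt\Sigma$. Therefore $b_0\leq\sqrt\Sigma\ll A+1$, and each term of $b_0$ is at least $e^{-\eta}$.
\end{proof}

The last lemma of this section is needed only for Theorem~\ref{th:rec}. Deleting a pair $\pm y$ from a real configuration costs at most a factor $2$; this is the collapse step of \cite{Kominers}. We find a pair with the same property in the presence of complex points.

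\begin{lemma}\label{lem:pair}
Let $Y$ be the disjoint union of configurations $S$, $R$, $Q$. Suppose that $S$ is real, that the levels of $Q$ lie in an interval containing no level of $S$, and that
\[
|S|\geq C\big(D(S)+|R|+\log(2+|Q|)\big)
\]
with a sufficiently large absolute $C$. Then $P(Y)\leq2P(Y\setminus\{x,x'\})$ for some distinct $x,x'\in S$.
\end{lemma}

\begin{proof}
Call a point of $S$ \emph{regular} if it is not one of the exceptions in Lemma~\ref{lem:defect}. A \emph{couple} is a pair of regular points at distance at most $1$. Its two points have opposite signs, and distinct couples are disjoint and at distance at least $9$. A regular point outside the couples is within distance $1$ of a non-regular point, and each non-regular point occurs in this way at most once. So only $O(D(S))$ points of $S$ lie outside the couples, and we move them to $R$.

Let $J_1<\cdots<J_m$ be the intervals spanned by the levels of the couples. For $y\in R\cup Q$ let $i(y)$ be the number of $i$ with $\min J_i\leq\ell(y)$. This number is constant on $Q$. Hence the inequality
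\begin{equation}\label{eq:good}
\sum_{y\in R\cup Q}e^{-|i-i(y)|}\leq e^{-3}
\end{equation}
fails for only $O(|R|+\log(2+|Q|))$ integers $i$. If $C$ is large, it holds for some $i$ with $1<i<m$. Let $\{x,x'\}$ be the $i$-th couple, with $x=-\lambda x'$ and $0<\lambda\leq1$.

For the other points $y\in Y$ put $\omega_y=e^{-t(y,\{x,x'\})}$. Let $\omega\leq e^{-9}$ be the largest value of $\omega_y$ on the two neighbouring couples. If $y\in R\cup Q$, then $d=|i-i(y)|\geq3$ by \eqref{eq:good}, so $\ell(y)\notin J_i$ and $\omega_y\leq\omega e^{-9(d-2)}\leq\omega e^{-d}$. Thus $\sum_{y\in R\cup Q}\omega_y\leq\omega$, and
\begin{equation}\label{eq:omega}
\sum_{y\in R\cup Q}\omega_y^2\leq\omega^2,\qquad\sum_{y\neq x,x'}\omega_y\leq\omega+4\sum_{d\geq1}e^{-9d}<\frac12.
\end{equation}
The two factors of $P(Y)$ joining $y$ to $x$ and $x'$ have product
\[
|(1-w)(1+\lambda w)|=|1-(1-\lambda)w-\lambda w^2|,
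\]
where $w=y/x$ or $w=x'/y$, and $|w|=\omega_y$. This is always at most $\exp((1-\lambda)\omega_y+\lambda\omega_y^2)$. For real $y$, and in particular on the couples, it is at most $\exp((1-\lambda)\omega_y-\lambda\omega_y^2)$. By \eqref{eq:omega},
\[
P(Y)/P(Y\setminus\{x,x'\})\leq(1+\lambda)e^{(1-\lambda)/2}\leq2.\qedhere
\]
\end{proof}

\section{The upper bound}\label{sec:upper}
In this section $Y$ is a configuration of signature $(r,s)$ with $s\geq1$. We denote by $X$ the set of its $r$ real points and by $Z$ the set of its $N$ non-real points. For $z\in Z$, let $\nu(z)$ be the number of points of $Y$ at distance at most $1$ from $z$, including $z$.

As in \cite{Bertin}, we write $P(Y)$ as a determinant with entries bounded by $1$. The gain over Hadamard's inequality comes from the real rows, which are far from orthogonal.

\begin{lemma}\label{lem:det}
Let $n\geq3$. There are $v\in\R$ and a set $X'\subset X$, with levels in $[v-\frac12,v+\frac12]$, for which the following holds. Let $b$ be the number of $z\in Z$ with $|\ell(z)-v|>\frac12$. If $T\geq1$ and the levels of a set $F\subset X\setminus X'$ are covered by $W\geq0$ intervals of length $1$, then
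\[
E(Y)\leq\frac N2L+G(|X'|)+C_0r+4TW-\frac{|F|}{2}\log T-\frac14\sum_{z\in Z}\log^+\frac{N}{4\nu(z)}-\frac{b}{160}.
\]
\end{lemma}

\begin{proof}
List the points as $y_1,\ldots,y_n$, with levels $\ell_1\leq\cdots\leq\ell_n$. Fix an integer $p$ with $n/2\leq p\leq n/2+1$, put $v=\ell_p$, and rescale so that $v=0$. Define $\psi_p=0$ and $\psi_j-\psi_{j-1}=(\ell_{j-1}+\ell_j)/2$, so that all $\psi_j\geq0$. Let
\[
a_{ij}\defeq y_i^{\,j-i}e^{\psi_i-\psi_j}\qquad(1\leq i,j\leq n).
\]
Vandermonde's formula gives $|\det(a_{ij})|=P(Y)$, and the definition of $\psi_j$ gives
\begin{equation}\label{eq:entries}
|a_{ij}|\leq\exp\Big(-\sum_{\min(i,j)<m<\max(i,j)}|\ell_m-\ell_i|\Big)\leq1.
\end{equation}
Replacing $y_i$ by $1/y_{n+1-i}$ and $p$ by $n+1-p$ reverses the order of the rows and of the columns. So each estimate below needs to be proved on one side of $p$ only.

For a group of rows, let $\Gamma$ be its Gram determinant. By the Cauchy--Binet formula, $\Gamma$ is the sum of the squared moduli of the maximal minors of the group. By the Hadamard--Fischer inequality, $P(Y)^2\leq\prod\Gamma$ for any partition of the rows into groups. Put
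\[
\Omega\defeq\sum_{z\in Z}\min(1,n|\ell(z)|)\geq b.
\]

\emph{Non-real rows.} Each $z=y_i\in Z$ forms a group by itself. By \eqref{eq:entries}, $\Gamma\leq n$ and $\Gamma\leq\nu(z)+2/(1-e^{-2})\leq4\nu(z)$. If $\ell_i>0$, there are at least $n/6$ indices $j\leq p/2$, and for them $|a_{ij}|^2\leq e^{-n\ell_i/2}$. Hence, using the symmetry for $\ell_i<0$,
\[
\Gamma\leq n-\frac n6\big(1-e^{-n|\ell_i|/2}\big)\leq n\exp\Big(-\frac1{20}\min(1,n|\ell_i|)\Big).
\]
Take the geometric mean of this bound and $\min(n,4\nu(z))$. As $N\log n\leq NL+r$, these rows give
\begin{equation}\label{eq:rows1}
\sum\log\Gamma\leq NL+r-\frac{\Omega}{40}-\frac12\sum_{z\in Z}\log^+\frac{N}{4\nu(z)}.
\end{equation}

This proves the lemma for $r=0$. For $r\geq1$ put $\epsi=1/480$ and $\delta=\epsi/r$. Let $X'=\{x\in X:|\ell(x)|\leq\delta\}$ if $r\leq\epsi n$, and $X'=\emptyset$ otherwise. Split each of $X'$ and $X\setminus X'$ into at most four groups, according to the sign of $y_i$ and to whether $i\leq p$. Within a group the levels are distinct, and the signs do not affect the moduli of the minors.

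\emph{Rows in $X'$.} We may assume $r\leq\epsi n$. Then $n\leq2N$, and $\sigma\defeq\sum_{m=1}^n\min(\delta,|\ell_m|)$ satisfies $r\sigma\leq\epsi(r+\Omega)$. Consider a group of $k$ rows with $i\leq p$. We have
\[
|a_{ij}|=e^{i|\ell_i|+\psi_i}\cdot e^{j\ell_i}\cdot e^{-\psi_j},\qquad i|\ell_i|\leq\sigma,\qquad\psi_i\leq\sum_{m=i}^p|\ell_m|\leq\sigma.
\]
By \eqref{eq:minor1}, the minor with column set $J$ has modulus at most $e^{2k\sigma}\Pi(J)$. So Lemma~\ref{lem:cauchy} gives
\[
\log\Gamma\leq4k\sigma+kL-\frac{2\sqrt2\pi}{3}k^{3/2}+O(k).
\]
By convexity, the sum of $k^{3/2}$ over the groups is at least $|X'|^{3/2}/2$. These rows therefore give
\begin{equation}\label{eq:rows2}
\sum\log\Gamma\leq2G(|X'|)+4\epsi\Omega+O(r).
\end{equation}

\emph{Rows in $X\setminus X'$.} Let $\beta(x)$ be the minimum of $1$ and the distance from $x$ to the next point of its group, with $\beta(x)=1$ for the last point. The product of the $\beta(x)$ over a group is unchanged by the symmetry.

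Consider a group of $k$ rows with $i\leq p$. If $r\leq\epsi n$, let $m_0$ be the number of $m$ with $\ell_m<-\delta/2$. In this case $\ell_i<-\delta$, and $m_0\leq r+2\Omega$ because $n\delta\geq1$. If $r>\epsi n$, let $m_0=n$. In both cases $m_0\leq2\Omega+O(r)$, and \eqref{eq:entries} gives
\[
|a_{ij}|^2\leq e^{-\delta(j-m_0-1)}\qquad\text{for all } j.
\]
Apply \eqref{eq:minor2} to every minor and sum over the gaps $g=j_a-j_{a-1}\geq1$, where $j_0=0$. Since $\sum_{g\geq1}ge^{-gx}\leq x^{-2}$, we find
\[
\frac{\Gamma}{\prod\beta(x)}\leq e^{k\delta(m_0+1)}\prod_{l=1}^k\sum_{g\geq1}ge^{-l\delta g}
\leq e^{k\delta(m_0+1)}\Big(\frac{\delta^{-k}}{k!}\Big)^2\leq e^{k\delta(m_0+1)+2/\delta}.
\]
The sum of $\beta(x)$ over the points of one group with levels in one unit interval is at most $2$. Hence $\sum_{x\in F}\beta(x)\leq8W$. Use $\log\beta\leq T\beta-\log T$ on $F$, and $\log\beta\leq0$ elsewhere. As the sum of $k\delta$ over the groups is at most $\epsi$, these rows give
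\begin{equation}\label{eq:rows3}
\sum\log\Gamma\leq8TW-|F|\log T+2\epsi\Omega+O(r).
\end{equation}
Add \eqref{eq:rows1}, \eqref{eq:rows2} and \eqref{eq:rows3}, note that $6\epsi=1/80$, and divide by $2$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:main}]
Taking $F=\emptyset$ and $W=0$ in Lemma~\ref{lem:det}, we get
\begin{equation}\label{eq:weak}
E(Y)\leq\frac N2L+G(\min(r,k_*))+C_0r,
\end{equation}
which is also trivially true for $n=2$. This is the upper bound in \eqref{eq:small}.

For \eqref{eq:large} we fix once and for all $A=C_0+1$, so that $C_A$ is absolute. Apply Lemma~\ref{lem:sparse} to $X$, Lemma~\ref{lem:defect} to $S$, and \eqref{eq:weak} to $Y\setminus S$. The result is
\[
E(Y)\leq\frac r2\log2+\frac N2L+G(k_*)+C_AN,
\]
which suffices for bounded $N$.

Now let $N$ be large and put $T=\sqrt L$. Call $z\in Z$ \emph{heavy} if $\nu(z)\geq N/T$, and let $Z_0$ be the set of the other points of $Z$. Let $H$ be the set of real points within distance $L$ of a heavy point. This time take $S$ from Lemma~\ref{lem:sparse} applied to $X\setminus H$, and put $X_1=X\setminus(H\cup S)$. Each heavy point contributes at most $C_A/N$ in \eqref{eq:sp2}, so
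\begin{equation}\label{eq:inter}
E(S,Y\setminus S)\leq-A|X_1|+C_A(|H|+|Z_0|+1).
\end{equation}

Choose a maximal family of heavy points with mutual distances greater than $2$. The points within distance $1$ of its members form disjoint subsets of $Z\cup H$, so the family has at most $T(1+|H|/N)$ members. Every point of $H$ is within distance $L+2$ of one of them. Thus the levels of $H$ are covered by $W\leq3LT(1+|H|/N)$ unit intervals, and $4TW\leq12L^2+|H|$.

Apply Lemma~\ref{lem:det} to $Y\setminus S$ with $F=H\setminus X'$, and put $k=|X'|$, so that $|H|\leq k+|F|$. Deleting $S$ does not increase $\nu(z)$, so each point of $Z_0$ saves at least $\frac14\log(T/4)$. Add \eqref{eq:inter} and $E(S)\leq\frac r2\log2$. The term $C_0|X_1|$ is absorbed by $-A|X_1|$. With $C_1=C_0+C_A+1$ and $N$ large, we obtain
\begin{equation}\label{eq:master}
E(Y)\leq\frac r2\log2+\frac N2L+G(k)+C_1k-\frac{|F|+|Z_0|}{10}\log L-\frac b{160}+O(L^2).
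\end{equation}
By \eqref{eq:G} with $L+2C_1$ in place of $L$, we have $G(k)+C_1k\leq(L+2C_1)^3/(3\pi^2)$. The upper bound in \eqref{eq:large} follows.
\end{proof}

\section{The construction}\label{sec:lower}
We place the non-real points on the unit circle, and let the real points approach $1$ and $-1$ from both sides. Their spacing is modelled on the nodes of Newman \cite{Newman} and Ganelius \cite{Ganelius}.

\begin{lemma}\label{lem:lower}
Let $N$ be large and let $k$ be an integer with $1\leq k\leq k_1\defeq\frac2{\pi^2}(L-2\log L)^2$. Then
\[
\log M(k,s)\geq\frac N2L+G(k)-O(k).
\]
\end{lemma}

\begin{proof}
Let $w(u)=\log\coth(|u|/2)$. This function is even, and it is positive, decreasing and convex on $(0,\infty)$. Moreover,
\[
\int_\R w=\frac{\pi^2}{2},\qquad w(u)\geq\log\frac2{|u|},\qquad\frac{|d-d'|}{d+d'}=e^{-w(\log(d/d'))}\quad(d,d'>0).
\]
By the concavity of $1-e^{-x}$,
\begin{equation}\label{eq:concave}
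\frac{1-e^{-|d-d'|}}{1-e^{-d-d'}}\geq e^{-w(\log(d/d'))}.
\end{equation}

\emph{The nodes.} Put $m=\lceil k/4\rceil$, $U=\pi\sqrt{2m}$ and $\eta=1/\sqrt m$. The density $q(u)=u/\pi^2$ on $[0,U]$ gives mass $1$ to each interval $I_l=[\pi\sqrt{2l-2},\pi\sqrt{2l}]$, $1\leq l\leq m$. The barycentres $u_l=\int_{l-1}^l\pi\sqrt{2x}\,dx$ satisfy
\[
u_{l+1}-u_l\geq2\eta,\qquad\sum_lu_l=\frac{U^3}{3\pi^2}.
\]
Apply Jensen's inequality on $I_l\times I_{l'}$ for $l\neq l'$, and then Young's convolution inequality. Since $|I_l|\ll l^{-1/2}$,
\begin{align*}
\sum_{l\neq l'}w(u_l-u_{l'})&\leq\iint w(u-u')q(u)q(u')\,du\,du'-\sum_lw(|I_l|)\\
&\leq\frac{\pi^2}{2}\int_0^Uq^2-\frac12\log m!+O(m)=\frac{U^3}{6\pi^2}-\frac m2\log m+O(m).
\end{align*}
Let $\Lambda\geq24$ be an absolute constant, to be fixed below, and put
\[
d_l=\frac{\Lambda\sqrt m}{N}e^{U-u_l},\qquad d_l'=e^\eta d_l.
\]
As $mU=U^3/(2\pi^2)$, we have
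\begin{equation}\label{eq:family}
\sum_l\log\frac1{d_l}-\sum_{l\neq l'}w\Big(\log\frac{d_l}{d_{l'}}\Big)\geq mL-\frac{U^3}{3\pi^2}-O(m),
\end{equation}
and the same holds for the $d_l'$. The logarithms of these $2m$ numbers $d$ differ pairwise by at least $\eta$, and every $d$ is at least $\Lambda\sqrt m/N$. Hence $\sum1/d\leq2N/\Lambda$. The hypothesis on $k$ gives $d\ll\Lambda/L$, so $d\leq1$ for large $N$.

Consider the four families $\{e^{-d_l}\}$, $\{-e^{-d_l}\}$, $\{e^{-d_l'}\}$, $\{-e^{-d_l'}\}$. Discard any $4m-k\leq3$ of their elements, and let $a$ run through the remaining $k$. With $n=N+k$, define
\[
g(z)=\prod_a(z-a),\qquad g^*(z)=\prod_a(1-az),\qquad B=\frac g{g^*},\qquad f(z)=z^ng^*(z)+g(z).
\]
The real polynomial $f$ is reciprocal of degree $N+2k$. We locate all its zeros.

\emph{Zeros on the circle.} For $z=e^{i\theta}$ write $z^n/B(z)=e^{i\varphi(\theta)}$. Then $\varphi$ increases by $2\pi N$ in one turn, and
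\[
\varphi'=n-\sum_a\mathcal P_a,\qquad\mathcal P_a(\theta)=\frac{1-a^2}{|e^{i\theta}-a|^2}\leq\frac3d\quad\text{for } a=\pm e^{-d}.
\]
So $\sum_a\mathcal P_a\leq12N/\Lambda\leq n/2$, and $n/2\leq\varphi'\leq n$. The set $Z$ on which $e^{i\varphi}=-1$ therefore consists of $N$ zeros of $f$, separated by arcs of length at least $2\pi/n$. It is stable under conjugation. It contains neither $1$ nor $-1$, because $N$ is even and so $z^n/B(z)=1$ at both points.

Each $\mathcal P_a$ has mean $1$ and is monotone on the upper and lower half circles. By the separation, its sum over $Z$ is at most $n+2\max\mathcal P_a\leq2n$. Since $1-x\geq e^{-2x}$ on $[0,\frac12]$,
\begin{equation}\label{eq:phi}
\prod_Z\varphi'\geq n^Ne^{-4k}.
\end{equation}

\emph{Real zeros.} Put $\tau=\eta/(4m)$. Given $a=\pm e^{-d}$, let $x=\pm e^{-\xi}$ have the same sign, with $\xi=de^{\tau}$ or $\xi=de^{-\tau}$. A factor of $B$ whose zero has the opposite sign has modulus at least $|x|$ at $x$. For the other factors we use \eqref{eq:concave} and the separation of the numbers $\log d$. This gives
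\[
|B(x)|\geq|x|^k\exp\Big(-2w(\tau)-\frac{\pi^2}{2\eta}\Big)\geq|x|^ke^{-C\sqrt m},
\]
with $C$ independent of $\Lambda$. On the other hand, $|x|^n\leq|x|^ke^{-\Lambda\sqrt m/2}$. Fix $\Lambda>2C$. Then $x^n+B(x)$, like $B(x)$, has opposite signs at the two values of $x$. So $f$ has a zero $\tilde a=\pm e^{-\tilde d}$ with $|\log(\tilde d/d)|<\tau$.

These $k$ zeros are distinct. Together with their reciprocals and $Z$, they exhaust the zeros of $f$. Define $\tilde g$ and $\tilde g^*$ from the $\tilde a$ as above, and let $p$ be the monic polynomial with zero set $Z$. Then
\[
f=c\,p\,\tilde g\,\tilde g^*,\qquad c=\prod_a(a/\tilde a)>0.
\]
Let $X$ consist of the $\tilde a$ coming from the $d_l$ and of the $1/\tilde a$ coming from the $d_l'$. The configuration $Y=X\cup Z$ has signature $(k,s)$, and
\[
P(Y)=P(X)P(Z)\prod_{z\in Z}|\tilde g(z)|.
\]

\emph{The product.} At $z\in Z$ we have $|g(z)|\varphi'=|f'(z)|=c\,|p'(z)|\,|\tilde g(z)|^2$. Multiplying over $Z$,
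\[
P(Z)^2\prod_{z\in Z}|\tilde g(z)|^2=c^{-N}\prod_Z\varphi'\cdot\prod_a|p(a)|.
\]
Evaluating $f$ at $a$ and at $\tilde a$ gives
\[
c\,p(a)\tilde g(a)\tilde g^*(a)=a^ng^*(a),\qquad\prod_a|\tilde g(a)|=\prod_a|g(\tilde a)|=\prod_a|\tilde a|^ng^*(\tilde a).
\]
When we substitute, the powers of $c$ cancel because $n=N+k$. We are left with the identity
\[
P(Y)^2=P(X)^2\prod_Z\varphi'\cdot\prod_{a,a'}\frac{1-aa'}{(1-a\tilde a')^2}.
\]
Both $1-aa'$ and $1-a\tilde a'$ equal $(1-\tilde a\tilde a')e^{O(\tau)}$, and $k^2\tau=O(k)$. With \eqref{eq:phi}, this yields
\[
P(Y)^2\geq N^Ne^{-O(k)}\,\frac{P(X)^2}{\prod_{a,a'}(1-\tilde a\tilde a')}.
\]

The last quotient is a product over ordered pairs $(a,a')$. A diagonal pair contributes at least $1/(2\tilde d)$. Two points of $X$ on different sides of the circle contribute $1$, and two points on the same side with opposite signs contribute at least $1$. Two points from the same family contribute at least $e^{-w(\log(\tilde d/\tilde d'))}$, by \eqref{eq:concave}. Since $|w'(u)|\leq1/|u|$, removing the tildes changes each such exponent by $O(\tau/\eta)=O(1/m)$.

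Now apply \eqref{eq:family} to the four families. Each discarded element costs at most $\log(1/d)\leq L$. Hence
\[
2E(Y)\geq NL+kL-\frac{4U^3}{3\pi^2}-O(k)\geq NL+2G(k)-O(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:main}]
If $r=0$ or $N$ is bounded, \eqref{eq:super} suffices. If $N$ is large and $1\leq r\leq k_1$, use Lemma~\ref{lem:lower} with $k=r$. If $r>k_1$, use it with $k=\intpart{k_1}$ and add the other real points by \eqref{eq:super}. By \eqref{eq:G} we have $G(k)=G(k_*)-O(L\log^2L)$, so
\[
\log M(r,s)\geq\frac r2\log2+\frac N2L+G(k_*)-O(L^2).
\]
This gives \eqref{eq:large}. It also gives \eqref{eq:small} in the remaining range $k_1<r\leq k_*$, where $L^2\ll r$.
\end{proof}

\section{The recursion}\label{sec:rec}
We now prove Theorem~\ref{th:rec}, by showing that every nearly extremal configuration with enough real points contains a pair that can be deleted.

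\begin{proof}[Proof of Theorem~\ref{th:rec}]
Let $Y=X\cup Z$ have signature $(r,s)$ and $P(Y)\geq M(r,s)/2$. If Lemma~\ref{lem:pair} applies to every such $Y$, then $M(r,s)\leq2M(r-2,s)$, and equality holds by \eqref{eq:super}.

For any $S\subset X$, relation \eqref{eq:super} gives $2P(Y)\geq2^{\intpart{|S|/2}}P(Y\setminus S)$. Therefore
\begin{equation}\label{eq:extremal}
D(S)\leq E(S,Y\setminus S)+2.
\end{equation}
First take $S$ from Lemma~\ref{lem:sparse} applied to $X$. Then \eqref{eq:extremal} gives $D(S)+|X\setminus S|\ll N$. So Lemma~\ref{lem:pair} applies, with $R=Y\setminus S$ and $Q=\emptyset$, as soon as $r/N$ exceeds an absolute constant. Hence $\rho(s)$ exists.

Now let $N$ be large and $r\geq k_*$, and return to the sets and numbers appearing in \eqref{eq:master}. Comparing \eqref{eq:master} with the lower bound in \eqref{eq:large}, we find
\[
b\ll L^2,\qquad|F|+|Z_0|\ll\frac{L^2}{\log L},\qquad G(k)+C_1k\geq\frac{L^3}{3\pi^2}-O(L^2).
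\]
By \eqref{eq:G} with $L+2C_1$ in place of $L$, the last inequality forces $k=k_*+O(L^{3/2})$. Thus
\[
|H|\leq k+|F|\leq k_*+O(L^2/\log L).
\]

Let $Q=\{y\in Y:|\ell(y)-v|\leq3/2\}$. It contains $X'$. It also contains every heavy point, since a heavy point outside $Q$ would have $\nu(z)\leq b+|H|<N/T$. The $N-b$ points of $Z$ with $|\ell(z)-v|\leq1/2$ are heavy, so every point of $S\cup X_1$ has $|\ell(x)-v|>L-1/2$. Consequently $|Q|\leq N+|H|\leq2N$, and \eqref{eq:sp2} gives $E(S,Q)\leq2e^2C_A$.

The set $R=Y\setminus(S\cup Q)$ satisfies $X_1\subset R\subset X_1\cup F\cup Z_0$. By \eqref{eq:extremal} and Lemma~\ref{lem:sparse},
\[
D(S)+A|X_1|\leq C_A(|F|+|Z_0|)+O(1)\ll\frac{L^2}{\log L}.
\]
It follows that
\[
D(S)+|R|+\log(2+|Q|)\ll\frac{L^2}{\log L},\qquad|S|=r-|H|-|X_1|\geq r-k_*-O\Big(\frac{L^2}{\log L}\Big).
\]
So Lemma~\ref{lem:pair} applies whenever $r-k_*$ exceeds a suitable absolute multiple of $L^2/\log L$. This proves that $\rho(s)\leq k_*+O(L^2/\log L)$.

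Conversely, suppose that $\rho=\rho(s)\leq k_*$. We have $M(\rho+2j,s)=2^jM(\rho,s)$ for all $j\geq0$. For large $j$, evaluate the left side by \eqref{eq:large} and the right side by \eqref{eq:small}. This gives $G(\rho)\geq G(k_*)-O(L^2)$, and then $\rho\geq k_*-O(L^{3/2})$ by \eqref{eq:G}. Since $L=\log s+O(1)$, the theorem follows.
\end{proof}

\end{document}
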